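# Learning Coarse Correlated Equilibria in All Mean-Field Games in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In models of congestion or contagion, the population affects how agents move as well as what they earn. Muller et al. proposed coarse correlated equilibria as a solution concept that can be learnt in every finite mean-field game. When transitions depend on the population, however, the available guarantees are exponential in the horizon $T$, and we show that Online Mirror Descent can fail. We give a deterministic algorithm that learns an $\epsilon$-coarse correlated equilibrium of any game with $S$ states and $A$ actions in time $(SAT/\epsilon)^{O(\sqrt T)}$. It needs no monotonicity or continuity, and its output also withstands state-by-state swaps of the recommended actions. The exponent $\sqrt T$ cannot be lowered to $T^{1/2-\eta}$ unless learning parity with noise is much easier than currently known. Finally, in Lipschitz games every mean-field (coarse) correlated equilibrium transfers to $N$ players with error $O(N^{-1/2})$, and this rate is sharp.

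## 1 Introduction

Equilibria of games with many players are expensive to describe and to compute. Mean-field games [3, 4] remove the dependence on the number of players by keeping only their distribution over states. Even so, mean-field Nash equilibria are PPAD-hard to find [5], which motivates solution concepts in which a mediator correlates the players.

Campi and Fischer [6] studied mean-field correlated equilibria (MFCE). Muller et al. [1] added coarse correlated equilibria (MFCCE). Their main result is that these can be learnt in all games, by Online Mirror Descent (OMD), Joint Fictitious Play, or Mean-Field PSRO [2].

The cost of learning depends on the dynamics. If transitions ignore the population, an MFCCE solves an expected variational inequality over a fixed polytope of occupancy measures, and can be found in polynomial time [8]. Otherwise the picture is much worse. We show below that the guarantee stated for OMD in [1] fails. The other two algorithms need best responses to mixtures of Markov decision processes, an NP-hard problem in general [12], and PSRO's pool is bounded only by the number $A^{ST}$ of deterministic policies. The recent primal-dual method of [7] bounds the number of iterations in a space of measures rather than the running time.

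The best general bound we can extract from existing methods comes from unrolling a player's histories into a tree and applying counterfactual regret minimization [9] or the ellipsoid method of [8]. With $n=SAT/\epsilon$, it is $n^{O(T)}$. Improving the regret minimizer runs into a known obstacle: regret minimization under adversarial transitions contains the problem of learning parity with noise [10, 11].

Our starting point is that mean-field transitions are *causal*: the kernel at time $t$ depends only on what the population did before $t$. Our contributions are the following.

- We learn an $\epsilon$-MFCCE of **any** game in time $n^{O(\sqrt T)}$ (Theorem 2). If only $L$ transition steps depend on the population, the time is $n^{O(1+\sqrt L)}$, which is polynomial for $L=0$.
- We prove that the square root is optimal, even for $\epsilon=1/8$, under a standard hypothesis on learning parity with noise (Theorem 6).
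- We exhibit a three-step game with affine interactions in which OMD has linear regret (Proposition 1).
- We replace the $O(N^{-1/4})$ bound of [1] for general correlation devices by the sharp $O(N^{-1/2})$, answering a question left open there (Theorem 7).

Several ingredients are classical: nested look-ahead trees [17], Blackwell's potential argument [14], and the stationary-distribution response [15, 16]. Counting only the steps at which the kernel can vary parallels the partially adversarial model of [13]. The new ingredient is a single learner, shared by many short loops, that decorrelates the regrets within each loop.

Section 2 treats OMD, Section 3 the algorithm, Section 4 its optimality, and Section 5 finite populations.

## Notations

**Setting.** A game has a state set $\mathcal X$ of size $S$, an action set $\mathcal A$ of size $A\ge2$, times $t=0,\dots,T-1$, and an initial law $\mu_0$. The rewards $r_t(x,a,\mu)\in[0,1]$ and kernels $p_t(\cdot\mid x,a,\mu)$ are arbitrary functions of $\mu\in\Delta(\mathcal X)$. We take $\epsilon\in(0,1]$ and $n=SAT/\epsilon$.

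**Policy.** $\Pi$ is the set of deterministic policies $\pi=(\pi_t:\mathcal X\to\mathcal A)_t$. We identify a stochastic policy $\sigma=(\sigma_t(a\mid x))$ with the law on $\Pi$ that draws the actions $\pi_t(x)\sim\sigma_t(\cdot\mid x)$ independently. Both generate the same trajectories, since no pair $(t,x)$ is visited twice.

**Payoff.** $J(\pi,\mu)$ is the expected total reward of $\pi$ against the flow $\mu=(\mu_t)_t$. A population recommendation $\nu\in\Delta(\Pi)$ generates a flow $\mu(\nu)$ recursively: $\mu_t(\nu)$ is the time-$t$ law of a player who draws $\pi\sim\nu$ and faces $\mu_0(\nu),\dots,\mu_{t-1}(\nu)$.

**Policy swap.** A correlation device is a law $\rho$ on $\Delta(\Pi)$. The gain of a map $u:\Pi\to\Pi$ is
$$\Gamma(\rho,u)=\mathbb E_{\nu\sim\rho,\ \pi\sim\nu}\big[J(u(\pi),\mu(\nu))-J(\pi,\mu(\nu))\big].$$
As in [1], $\rho$ is an $\epsilon$-MFCE if $\Gamma(\rho,u)\le\epsilon$ for all $u$, and an $\epsilon$-MFCCE if this holds for constant $u$.

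In between lie the *local swaps* $u_\phi(\pi)_t(x)=\phi_t(x,\pi_t(x))$, where $\phi_t:\mathcal X\times\mathcal A\to\mathcal A$. They include all constant maps, and are called strategy modifications in Markov games [19].

**Simulator.** Let $r_t^\sigma$ and $p_t^\sigma$ be the reward and transition tables evaluated at $\mu_t(\sigma)$. By construction,
$$r_t^\sigma\text{ and }p_t^\sigma\text{ depend only on }\sigma_0,\dots,\sigma_{t-1}.\tag{1}$$
The learner obtains these tables by submitting $\sigma_0,\dots,\sigma_{t-1}$ to a simulator. Time is counted in bit operations.

## 2 A Detour Through Online Mirror Descent

Write $Q_t^\sigma(x,a)\in[0,T]$ for the action values of $\sigma$ in its own flow. Continuous-time OMD with the entropy regularizer plays, at learning time $\tau$, the softmax of $\int_0^\tau Q_t^{\sigma(s)}(x,\cdot)\,ds$.

It is stated in [1, Section 7.2] that the average regret of OMD is $O(1/\tau)$ in all games. The proof treats the state distribution of a fixed deviation as independent of $\tau$. This is valid when transitions ignore the population, but not in general.

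**Proposition 1 (Linear regret of OMD).** *There is a game with $T=3$, two actions, and rewards and transitions affine in $\mu$, in which the average external regret of OMD has positive limit inferior.*

*Proof.* Players start uniformly in states $\mathsf U,\mathsf V,\mathsf W$. At time 0, action $a\in\{0,1\}$ sends $\mathsf U$ to $\mathsf U_a$ and $\mathsf V$ to $\mathsf V_a$. At time 1, $\mathsf W$ moves to $\mathsf Z$ with probability $\mu(\mathsf U_1)$. There are no other moves. The nonzero rewards are
$$r_1(\mathsf U_1)=\mu(\mathsf V_1),\quad r_1(\mathsf U_0)=\tfrac1{12},\quad r_1(\mathsf V_1)=\tfrac16,\quad r_1(\mathsf V_0)=\mu(\mathsf U_1),$$
$$r_2(\mathsf Z,1)=\mu(\mathsf U_1),\qquad r_2(\mathsf Z,0)=\tfrac16 .$$

Let $\alpha,\beta,\zeta$ be the log-odds of action 1 at $(0,\mathsf U)$, $(0,\mathsf V)$, $(2,\mathsf Z)$. Let $f,g$ be the probabilities corresponding to $\alpha,\beta$. All log-odds start at zero, and
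$$\dot\alpha=\tfrac13(g-\tfrac14),\qquad \dot\beta=\tfrac13(\tfrac12-f),\qquad \zeta=-\beta .$$
The function $\log(1+e^\alpha)-\alpha/2+\log(1+e^\beta)-\beta/4$ is conserved, strictly convex and coercive. Its minimizer is the only rest point and differs from $(0,0)$. The orbit is therefore periodic, with $f\not\equiv\frac12$.

The instantaneous gain from always playing action 1 is
$$\tfrac13\Big[(1-f)\dot\alpha+(1-g)\dot\beta+\tfrac13 fg\dot\zeta\Big]
=\tfrac13\Big[(1-f)\dot\alpha+(1-g)\dot\beta-\tfrac16 g\dot\beta\Big]+\tfrac1{27}\,g\,(f-\tfrac12)^2 .$$
The bracket on the right is the time derivative of a function of $(\alpha,\beta)$, so it integrates to zero over a period. The last term has positive integral. ∎

## 3 Learning Equilibria in All Mean-Field Games

We first assume that the simulator's entries are multiples of $2^{-b}$. Remark 1 removes this assumption.

**Theorem 2 (Subexponential learning).** *There is a deterministic algorithm with the following guarantees.*

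1. *In every game, it returns in time $n^{O(\sqrt T)}\,\mathrm{poly}(b)$ a device $\rho$ with $\Gamma(\rho,u_\phi)\le\epsilon$ for all local swaps. In particular, $\rho$ is an $\epsilon$-MFCCE.*
2. *If $p_t$ depends on $\mu$ only for $t$ in a given set $\mathcal L$ of size $L$, it returns an $\epsilon$-MFCCE in time $n^{O(1+\sqrt L)}\,\mathrm{poly}(b)$.*

We prove both parts together, taking $\mathcal L$ to be the set of all times in part 1. A player who applies $\phi$ to recommendations from $\sigma$ moves with the matrices
$$K_t(x,x')=\sum_a\sigma_t(a\mid x)\,p_t^\sigma(x'\mid x,\phi_t(x,a)),$$
and has state law $d_t=\mu_0K_0\cdots K_{t-1}$. Call $\phi$ *admissible* if $K_t$ does not depend on $\sigma$ for $t\notin\mathcal L$. All local swaps are admissible in part 1, and all constant deviations are admissible in part 2.

### 3.1 Intuition

Telescoping the value function of $\sigma$ along the deviator's trajectory gives the performance difference identity [18]:
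$$\Gamma(\delta_\sigma,u_\phi)=\sum_{t,y}d_t(y)\sum_a\sigma_t(a\mid y)\big[Q_t^\sigma(y,\phi_t(y,a))-Q_t^\sigma(y,a)\big].\tag{2}$$
OMD controls the local regrets in (2). It fails because the weights $d_t$ change between plays and correlate with those regrets.

One remedy is to freeze $d_t$ by holding the policy before time $t$ fixed during a loop of plays. This needs $T$ nested loops. Another is to expand $d_t$ over trajectories and learn in dimension $n^{O(T)}$. One can combine them by nesting only between blocks of $k$ steps and running a fresh learner inside each loop. That still costs $(n^{O(k)})^{T/k}=n^{O(T)}$.

We instead give every loop a polynomial length $M$, and let all loops of a block share one learner. Its task is to make regrets from different iterations of the same loop uncorrelated on average. The mean regret of a typical loop is then of order $M^{-1/2}$. The learning cost $n^{O(k)}$ is paid only once, so the total is $n^{O(k)}M^{T/k}$, and we take $k\approx\sqrt T$.

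### 3.2 Two Building Blocks

Put $k=\max(1,\lceil\sqrt L\rceil)$ and $m=\max(1,\lceil L/k\rceil)$, so that $m\le\min(k,T)$. Split the times into consecutive nonempty blocks $I_1,\dots,I_m$, each containing at most $k$ elements of $\mathcal L$. Let $s_j=\min I_j$.

A *record* $h$ of block $j$ consists of

- an endpoint $\operatorname{end}(h)=(t,y,a,a')\in I_j\times\mathcal X\times\mathcal A^2$, and
- a tuple $(x_l,a_l,a'_l,x'_l)\in\mathcal X\times\mathcal A^2\times\mathcal X$ for each $l\in\mathcal L\cap[s_j,t)$.

The set $H_j$ of records has size at most $D=T(SA)^{2k+2}$. Define
$$P^\sigma(h)=\prod_{l\in\mathcal L\cap[s_j,t)}\sigma_l(a_l\mid x_l)\,p_l^\sigma(x'_l\mid x_l,a'_l)\in[0,1].$$
By (1), this number is available before $\sigma_t$ is chosen.

**Lemma 3 (Linearization of a block).** *For each admissible $\phi$, block $j$ and state $x$, there is $\theta_x\in[0,1]^{H_j}$ such that, for every $\sigma$ and every real function $e$ on endpoints,*
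$$\sum_{h\in H_j}\theta_x(h)P^\sigma(h)\,e(\operatorname{end}h)=\sum_{t\in I_j}\sum_y(K_{s_j}\cdots K_{t-1})(x,y)\sum_a e(t,y,a,\phi_t(y,a)).$$

*Proof.* Let $E_{xx'}$ be the matrix with a single 1, in position $(x,x')$. For $l\in\mathcal L$,
$$K_l=\sum_{x_l,a_l,a'_l,x'_l}\sigma_l(a_l\mid x_l)\,p_l^\sigma(x'_l\mid x_l,a'_l)\ \mathbf 1\{a'_l=\phi_l(x_l,a_l)\}\,E_{x_lx'_l}.$$
Given $h$ with endpoint $(t,y,a,a')$, take the product $K_{s_j}\cdots K_{t-1}$ and replace each factor with $l\in\mathcal L$ by $\mathbf 1\{a'_l=\phi_l(x_l,a_l)\}E_{x_lx'_l}$. Let $\theta_x(h)$ be the $(x,y)$ entry of the result, multiplied by $\mathbf 1\{a'=\phi_t(y,a)\}$.

By admissibility, $\theta_x(h)$ does not depend on $\sigma$. It lies in $[0,1]$ because all factors are substochastic. Expanding the product gives the identity. ∎

The shared learner will produce coefficients of both signs, whereas regret matching handles only nonnegative ones. We deal with this by replacing each regret with a suitable upper bound. Let $\gamma$ be the largest power of two not exceeding $\epsilon/(2AT^2)$.

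**Lemma 4 (Response to signed coefficients).** *Given a rational array $c(a,a')$, one can compute in polynomial time a response $\xi\in\Delta(\mathcal A)$, with entries in $\gamma\mathbb Z$, that has the following property. For any $Q\in[0,T]^{\mathcal A}$, set*
$$G(a,a')=\xi(a)\big(Q(a')-Q(a)\big),\qquad
e(a,a')=\begin{cases}G(a,a')-\gamma T&\text{if }c(a,a')>0,\\ \max(G(a,a'),0)&\text{otherwise.}\end{cases}$$
*Then $\langle c,e\rangle\le0$, $\ G\le e+\gamma T$, and $|e(a,a')|\le(\xi(a)+\gamma)T$.*

*Proof.* By linear programming, find a stationary law $\xi^*$ of the continuous-time Markov chain with jump rates $c_+=\max(c,0)$. Stationarity means that, for all $Q$,
$$\sum_{a,a'}c_+(a,a')\,\xi^*(a)\big(Q(a')-Q(a)\big)=0 .$$
Round the partial sums of $\xi^*$ down to multiples of $\gamma$. This gives $\xi\in\Delta(\mathcal A)$ with $\|\xi-\xi^*\|_\infty\le\gamma$.

Where $c>0$, we have $e(a,a')\le\xi^*(a)(Q(a')-Q(a))$, so these terms of $\langle c,e\rangle$ sum to at most zero. Where $c\le0$, we have $e\ge0$. The other two claims follow from the definition of $e$. ∎

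### 3.3 Nested Regret Matching

Set
$$M=\lceil32ST^6/\epsilon^2\rceil,\qquad B=\lceil64ST^4D^2/\epsilon^2\rceil^2 .$$
The algorithm builds $B$ complete $M$-ary trees of depth $m$. A node of depth $j$ carries a policy on $I_1\cup\dots\cup I_j$ that extends its parent's policy. Each leaf thus carries a full stochastic policy.

**Algorithm 1.** Initialize global matrices $C_j=0\in\mathbb R^{H_j\times H_j}$ for $j=1,\dots,m$. They are never reset. Call $\mathrm{Expand}(v,1)$ on each of the $B$ roots $v$ in turn. Return the uniform law $\rho$ on the leaves' policies.

$\mathrm{Expand}(v,j)$ sets a local vector $Z=0\in\mathbb R^{H_j}$ and repeats the following steps $M$ times.

1. Create a child $w$ of $v$, whose policy $\sigma$ agrees with that of $v$ before time $s_j$.
2. For $t\in I_j$ in increasing order, compute
$$c^w(t,y,a,a')=\sum_{h:\ \operatorname{end}h=(t,y,a,a')}(C_j^\top Z)(h)\,P^\sigma(h).$$
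For each $y$, let $\sigma_t(\cdot\mid y)$ be the response of Lemma 4 to $c^w(t,y,\cdot,\cdot)$.
3. If $j<m$, call $\mathrm{Expand}(w,j+1)$. Let $\bar Q^w$ be the average of the action values of the leaves descending from $w$. If $j=m$, the only such leaf is $w$.
4. For $t\in I_j$ and $y\in\mathcal X$, let $G^w(t,y,\cdot,\cdot)$ and $e^w(t,y,\cdot,\cdot)$ be the arrays of Lemma 4 for $c^w(t,y,\cdot,\cdot)$ and $Q=\bar Q_t^w(y,\cdot)$. Put $z^w(h)=P^\sigma(h)\,e^w(\operatorname{end}h)$.
5. Update $C_j\leftarrow C_j+Z(z^w)^\top$, and then $Z\leftarrow Z+z^w$.

### 3.4 Convergence Properties

Fix an admissible $\phi$ and a block $j$, with vectors $\theta_x$ from Lemma 3. For nodes $w$ of depth $j$ and $v$ of depth $j-1$, define
$$f^w(x)=\langle\theta_x,z^w\rangle,\qquad F^v(x)=\frac1M\sum_{w\text{ child of }v}f^w(x).$$

**Lemma 5 (Most loops have small regret).** *The average of $\|F^v\|_2^2$ over the nodes $v$ of depth $j-1$ is at most $\epsilon^2/(4T^2)$.*

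*Proof.* The recursive call in step 3 changes neither $C_j$ nor the current $Z$. Just before step 5, Lemma 4 therefore gives
$$\langle C_j,Z(z^w)^\top\rangle_F=\langle C_j^\top Z,z^w\rangle=\langle c^w,e^w\rangle\le0 .$$
So each update increases $\|C_j\|_F^2$ by at most $\|Z\|_2^2\|z^w\|_2^2$.

Since $|e^w|\le2T$, we have $\|z^w\|_2\le2T\sqrt D$ and $\|Z\|_2\le2MT\sqrt D$. There are $N_j=BM^j$ updates, so the final matrix satisfies
$$\|C_j\|_F\le4MT^2D\sqrt{N_j}.\tag{3}$$

This final matrix is the sum of $z^{w'}(z^w)^\top$ over all pairs of siblings with $w'$ created before $w$. Hence, for each $x$,
$$M^2\sum_vF^v(x)^2=\sum_wf^w(x)^2+2\,\theta_x^\top C_j\theta_x .$$
Lemmas 3 and 4 give $|f^w(x)|\le|I_j|(1+\gamma A)T\le2T^2$. Also $\|\theta_x\|_2^2\le D$. By (3), the right-hand side is at most $4T^4N_j+8MT^2D^2\sqrt{N_j}$.

There are $N_j/M$ nodes $v$. Dividing by $MN_j$, summing over $x$ and using $N_j\ge B$, we obtain
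$$\operatorname*{avg}_v\|F^v\|_2^2\le\frac{4ST^4}{M}+\frac{8ST^2D^2}{\sqrt B}\le\frac{\epsilon^2}{8T^2}+\frac{\epsilon^2}{8T^2}.\qquad∎$$

*Proof of Theorem 2.* Fix an admissible $\phi$ and average (2) over the leaves. For $t\in I_j$, property (1) shows that $d_t$ and $\sigma_t$ are determined by the leaf's ancestor $w$ of depth $j$. Write $d_t^w$ for this common law. Averaging first over the leaves below $w$ gives
$$\Gamma(\rho,u_\phi)=\sum_{j=1}^m\ \operatorname*{avg}_{w\text{ of depth }j}\ \sum_{t\in I_j}\sum_yd_t^w(y)\sum_aG^w(t,y,a,\phi_t(y,a)).$$
Replacing $G^w$ by $e^w$ costs at most $\gamma AT^2\le\epsilon/2$ in total. By Lemma 3, the inner triple sum then equals $\sum_xd^w_{s_j}(x)f^w(x)$.

Again by (1), the law $d_{s_j}^w$ depends only on the parent $v$ of $w$. Call it $d^v$. As $\|d^v\|_2\le1$, the Cauchy–Schwarz inequality and Lemma 5 yield
$$\Gamma(\rho,u_\phi)\le\frac\epsilon2+\sum_{j=1}^m\ \operatorname*{avg}_{v\text{ of depth }j-1}\langle d^v,F^v\rangle\le\frac\epsilon2+m\,\frac{\epsilon}{2T}\le\epsilon .$$

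For the running time, the forest has at most $(m+1)BM^m=n^{O(k+m)}$ nodes. Each needs $\mathrm{poly}(D,n)$ arithmetic operations, simulator calls and applications of Lemma 4.

Policies have entries in $\gamma\mathbb Z$ and tables have entries in $2^{-b}\mathbb Z$. The quantities $P^\sigma,\bar Q^w,z^w,C_j,c^w$ therefore share a denominator that is a fixed power of $(2^b/\gamma)^TM^m$, and they have $\mathrm{poly}(n,b)$ bits. Since $m\le k\le1+\sqrt L$, the time is $n^{O(1+\sqrt L)}\mathrm{poly}(b)$. ∎

**Remark 1 (Real-valued games).** The proof uses only two facts about the tables: property (1), and that $p_t^\sigma$ does not depend on $\sigma$ for $t\notin\mathcal L$. Both survive if the simulator rounds its output to $b$ bits by a fixed rule that keeps kernels stochastic. Rounding changes each gain by at most $4ST^22^{-b}$. So $b=O(\log n)$ suffices for arbitrary games, after halving $\epsilon$.

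## 4 Optimality of the Square Root

Exponential weights over $\Pi$ finds an $\epsilon$-MFCCE with polynomially many simulator calls, at an exponential cost in time. A lower bound therefore has to be computational.

In *learning parity with noise* (LPN) in dimension $\lambda$, a key $s\in\mathbb F_2^\lambda$ is drawn uniformly. An algorithm may request independent samples $(a,\langle a,s\rangle+e)$, with $a$ uniform and $e\sim\mathrm{Bernoulli}(1/4)$. It *solves* LPN if, for all large $\lambda$, it distinguishes these from uniform samples with advantage at least $1/2$. The fastest algorithm known to us takes time $2^{O(\lambda/\log\lambda)}$ [20].

We allow the learner to be randomized, to call the simulator, and also to evaluate $r_t$ and $p_t$ at any rational $\mu$. It outputs a finite weighted list of recommendations. Each is a stochastic policy or a weighted list of deterministic policies.

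**Theorem 6 (Matching lower bound).** *For each $\lambda$ there is a family of games with $S,A\le\mathrm{poly}(\lambda)$ and $T=O(\lambda^2\log^2\lambda)$ that has the following property. Suppose that a learner runs in time $\tau<2^{\lambda-1}$ and, on each game of the family, outputs a $\frac18$-MFCCE with probability at least $2/3$. Then LPN can be solved in time $\mathrm{poly}(\tau,\lambda)$.*

*In particular, a polynomial-time learner for all games would solve LPN in polynomial time. For $0<\eta<\frac12$, a learner with running time $n^{O(T^{1/2-\eta})}$ would solve LPN in time $2^{\lambda^{1-\eta}}$.*

*Proof outline.* The full argument is in Appendix A. Players descend a tree of depth $\lambda$ and guess a hidden line at each node. At every level the transitions display an encryption of the right answer. A Markov policy that knows the key decodes it in $O(\lambda\log^2\lambda)$ steps.

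The rewards ensure that this policy beats any population that does not know the line at the root. Without using the encryptions, finding that line takes $2^{\lambda-1}$ queries. A fast learner thus distinguishes encryptions from random strings.

## 5 Mean-Field Equilibria in $N$-Player Games

In the corresponding $N$-player game of [1], the mediator draws $\nu\sim\rho$ and then $N$ independent recommendations from $\nu$. Initial states are independent with law $\mu_0$. The empirical state distribution $\mu_t^N$ replaces $\mu_t$ in rewards and kernels. Let $\Gamma_N(\rho,u)$ be the gain of a single player who applies $u$.

For Lipschitz games, [1, Section 5.3] bounds the transfer error by $O(N^{-1/4})$. It obtains $O(N^{-1/2})$ for finitely supported $\rho$, but with a constant that grows as the smallest positive $\nu(\pi)$ shrinks. That probability can be exponentially small for the output of Algorithm 1.

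A classical coupling [29] removes both restrictions. For Nash equilibria, the rate $N^{-1/2}$ is due to Yardim, Goldman and He [5], who also show that exponential growth in $T$ is unavoidable.

**Theorem 7 (Sharp transfer).** *Suppose that $r_t$ is $\gamma_r$-Lipschitz in $\mu$ for the Euclidean norm, and that $p_t$ is $\gamma_p$-Lipschitz in $\mu$ from the Euclidean norm to total variation. Then, for every device $\rho$ and every $u:\Pi\to\Pi$,*
$$|\Gamma_N(\rho,u)-\Gamma(\rho,u)|\le\frac{6(1+\gamma_r)}{\sqrt N}\sum_{t=0}^{T-1}(1+\sqrt2\gamma_p)^t .$$
*The order $N^{-1/2}$ cannot be improved, even for exact MFCE.*

*Proof.* Fix $\nu$ and the policy actually used by player 1, and write $\mu=\mu(\nu)$. Give each player a copy with the same policy and initial state, which moves in the deterministic flow $\mu$. Given the past, draw the next states independently across players, using a maximal coupling whenever a player and her copy are in the same state.

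The copies of players $2,\dots,N$ are independent with law $\mu_t$. The empirical law $\bar\mu_t^N$ of all copies therefore satisfies
$$\mathbb E\|\bar\mu_t^N-\mu_t\|_2\le N^{-1/2}+\sqrt2/N\le3N^{-1/2}.$$

Let $\delta_t$ be the largest probability, over players, of having separated from the copy by time $t$. Put $a_t=\sqrt2\delta_t+3N^{-1/2}$. Then $\mathbb E\|\mu_t^N-\mu_t\|_2\le a_t$ and $\delta_{t+1}\le\delta_t+\gamma_pa_t$. Since $\delta_0=0$, we get $a_t\le3N^{-1/2}(1+\sqrt2\gamma_p)^t$.

The expected rewards of player 1 and her copy at time $t$ differ by at most $\delta_t+\gamma_ra_t\le(1+\gamma_r)a_t$. Sum over $t$, apply the result to $\pi$ and to $u(\pi)$, and average over $\nu$ and $\pi$.

For sharpness, take $T=1$ and $\mu_0$ uniform on $\{0,1\}$. Action 0 pays $0$ and action 1 pays $|\mu(0)-\frac12|$. Recommending action 0 is an exact MFCE. Switching to action 1 among $N$ players gains $\mathbb E|Y|$, where $Y=\mathrm{Bin}(N,\frac12)/N-\frac12$. As $\mathbb EY^4\le3(\mathbb EY^2)^2$, Hölder's inequality gives
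$$\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}(\mathbb EY^4)^{-1/2}\ge(12N)^{-1/2}.\qquad∎$$

In a Lipschitz game, one run of Algorithm 1 thus gives an $(\epsilon+O(N^{-1/2}))$-coarse correlated equilibrium for every $N$.

## 6 Conclusion

Coarse correlated equilibria of arbitrary finite mean-field games can be learnt in time $n^{O(\sqrt T)}$. If LPN requires time $2^{\lambda^{1-o(1)}}$, no smaller power of $T$ is possible in the exponent.

Two questions remain. First, our hard games are discontinuous in $\mu$ and are accessed through an oracle, so faster algorithms may exist for Lipschitz or explicitly given games. Second, Theorem 2 covers local swaps but not arbitrary maps $\Pi\to\Pi$. For those we do not improve on [2] or on the swap-regret reductions of [26, 27]. The analogous problem in polytope games is PPAD-complete [28].

## Appendix A. Proof of Theorem 6

The construction borrows the structure of the sum-check protocol [21], recursive secret sharing [22], and LPN encryption [25]. A key holder's ability to recognize the challenge that repairs a false claim is an idea from analyses of the Fiat–Shamir transform [23]. Sum-check was used to prove hardness of Nash equilibria in [24].

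### A.1 The Games

**Parameters.** Let $\mathbb F$ be the field with $q=2^\kappa$ elements, where $8\lambda<q\le16\lambda$, and let $\mathbb F^*=\mathbb F\setminus\{0\}$. Put $\delta=1/(32\lambda)$ and $n_0=\lambda^2/\delta^2$. Let $R$ be the least odd integer with $R\ge8\ln(\kappa/\delta)$, and put $\Lambda=\kappa R(\lambda+1)$.

**Hidden data.** Consider the tree of words $v$ of length at most $\lambda$ over $\mathbb F^*$. Each internal node carries a *slope* $\alpha_v\in\mathbb F$ and $n_0$ strings of $\Lambda$ bits. Define
$$\operatorname{val}(\varnothing)=0,\qquad\operatorname{val}(v\omega)=\operatorname{val}(v)+\alpha_v\omega\quad(\omega\in\mathbb F^*).$$
The family contains one game for each choice of slopes and strings. A game has $\lambda$ stages of $\Lambda+2$ steps, followed by one final step. Thus $T=O(\lambda^2\log^2\lambda)$.

**Recorders.** Half of the population is split equally into $\lambda$ groups, which earn nothing and whose actions have no effect. Group $l$ lives in the states $(l,\omega)$, $\omega\in\mathbb F^*$, and starts in $(l,1)$. It moves only once, at the end of stage $l$, to record that stage's *challenge* $\omega_l$.

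For any $\mu$, read $\omega_l$ as the maximizer of $\mu(l,\cdot)$. All ties are broken in a fixed order. During stage $l$, the *current node* $v=\omega_1\cdots\omega_{l-1}$ is then a function of $\mu$.

**Provers.** The other half have states consisting of a claim $c\in\mathbb F$, an index $i\in\{1,\dots,n_0\}$, a displayed bit, and a memory in
$$\mathcal A=\mathbb F\times\{0,\dots,R\}\times\{0,1\}.$$
They start in a fixed state with $c=0$. At every step, the action overwrites the memory. Both $S$ and $A$ are polynomial in $\lambda$. A stage, with steps numbered $0,\dots,\Lambda+1$, runs as follows.

1. The transition of step 0 redraws $i$ uniformly. The transitions of steps $0,\dots,\Lambda-1$ set the displayed bit to the successive bits of the $i$-th string of the current node. The prover thus reads that string at steps $1,\dots,\Lambda$.
2. At step $\Lambda+1$, let $\alpha$ be the $\mathbb F$-component of her memory. She *holds the line* $\ell(\omega)=c+\alpha\omega$. Let $\chi(\ell)$ be the fraction of provers holding $\ell$ under $\mu$, taken uniform if $\mu$ gives provers no mass. Define
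$$g(\ell,\omega)=\sum_{\ell'\ne\ell:\ \ell'(\omega)=\ell(\omega)}\chi(\ell').$$
3. The challenge $\omega_l$ minimizes $\sum_\ell\chi(\ell)g(\ell,\omega)$ over $\omega\in\mathbb F^*$. At this same step the prover earns $g(\ell,\omega_l)$, and her claim becomes $\ell(\omega_l)$.

At the final step, a prover earns 1 if her claim equals $\operatorname{val}(\omega_1\cdots\omega_\lambda)$. All other rewards are zero.

**Encryption.** Given a source of samples $(a,y)\in\mathbb F_2^\lambda\times\mathbb F_2$, encrypt a bit $\beta$ as $R$ pairs $(a,y+\beta)$ made from fresh samples. Encrypt a slope bit by bit, which takes $\Lambda$ bits. A key $s$ decodes each bit as the majority of the $R$ votes $\langle a,s\rangle+y+\beta$.

This decoder reads the string once. It stores only the bits already decoded, a vote count and a running parity, so it fits in the memory. Hence there is a policy $\pi^s\in\Pi$ that, in every stage, takes the decoded value as its slope.

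Call $s$ *good* if, at every internal node $v$, it decodes at least a fraction $1-2\delta$ of the strings to $\alpha_v$.

### A.2 Useful Lemmas

For $\nu\in\Delta(\Pi)$, let $P(\nu)$ be the fraction of provers whose slope in stage 1 equals $\alpha_\varnothing$.

**Lemma 8 (Equilibria reveal the first slope).** *If a good key exists, every $\frac18$-MFCCE $\rho$ satisfies $\mathbb E_{\nu\sim\rho}P(\nu)\ge\frac12$.*

*Proof.* Fix $\nu$. Its flow is deterministic, and so are the challenges. Write $v_l=\omega_1\cdots\omega_l$. Call $\ell_l^*(\omega)=\operatorname{val}(v_{l-1})+\alpha_{v_{l-1}}\omega$ the *true line* of stage $l$. Let $f$ be the fraction of provers whose final claim is correct.

Distinct lines agree in at most one point, so in each stage
$$\sum_{\omega\in\mathbb F^*}\sum_\ell\chi(\ell)g(\ell,\omega)\le1 .$$
The average stage reward of provers is therefore at most $1/(q-1)\le1/(8\lambda)$. Their average total reward is at most $f+\frac18$.

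Consider a prover whose first slope is wrong and whose final claim is correct. Such provers form a fraction at least $f-P(\nu)$. Let $l$ be the last stage in which her line $\ell$ differs from $\ell_l^*$. Her claim after that stage equals $\operatorname{val}(v_l)$, either because her next line is true or because $l=\lambda$. So $\ell(\omega_l)=\ell_l^*(\omega_l)$, and she is counted in $g(\ell_l^*,\omega_l)$.

A deviator who holds the true line in every stage therefore earns at least $1+f-P(\nu)$, a number in $[0,2]$. For a good key $s$, a prover using $\pi^s$ does so with probability at least $1-2\delta\lambda=\frac{15}{16}$. Rewards are nonnegative, so her expected total is at least $1+f-P(\nu)-\frac18$.

Provers have mass $\frac12$, so the gain of $\pi^s$ against $\nu$ is at least $\frac12(\frac34-P(\nu))$. Averaging over $\rho$ gives the claim. ∎

**Lemma 9 (Few leaves reveal nothing).** *Let the slopes be independent and uniform. If a deterministic procedure adaptively reads $\operatorname{val}$ at fewer than $2^{\lambda-1}$ leaves, then $\alpha_\varnothing$ is uniform given its transcript.*

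*Proof.* Fix a transcript and mark the leaves that it reads. We first prove the following by induction on $h$: in a subtree of height $h$ with fewer than $2^h$ marked leaves, and for any value at its root, the slopes can be chosen so that all marked leaves have value zero.

For $h=0$ there is no marked leaf. For $h\ge1$, at most one child has $2^{h-1}$ or more marked leaves below it. If there is such a child, choose the root's slope to give it value zero, which is possible because its label is nonzero. Set all slopes in that child's subtree to zero. The induction hypothesis handles the other children.

Apply this statement to each child of $\varnothing$. We obtain slopes $\alpha^\circ$ with $\alpha^\circ_\varnothing=1$ under which all marked leaves have value zero. Values are linear in the slopes, so adding any multiple of $\alpha^\circ$ preserves the transcript. These translations preserve the uniform measure and shift $\alpha_\varnothing$ by an arbitrary element of $\mathbb F$. ∎

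### A.3 The Reduction

Given a source of samples, draw independent uniform slopes. Let the strings at each internal node $v$ be $n_0$ independent encryptions of $\alpha_v$. Run the learner on this game for $\tau$ steps. Accept if it outputs a device $\rho$ with $\bar P:=\mathbb E_{\nu\sim\rho}P(\nu)\ge\frac12$.

Slopes and strings are generated only when first needed. A query involves at most $\lambda$ internal nodes and one leaf, and all transition probabilities lie in $\{0,1/n_0,1\}$. Queries can thus be answered, and $\bar P$ computed, by exact forward recursions in total time $\mathrm{poly}(\tau,\lambda)$.

*LPN samples.* By Hoeffding's inequality, the key decodes a given string incorrectly with probability at most $\kappa e^{-R/8}\le\delta$, independently across strings. A second application, with a union bound over nodes, shows that the key fails to be good with probability at most
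$$q^\lambda e^{-2n_0\delta^2}=q^\lambda e^{-2\lambda^2}=o(1).$$
By Lemma 8, we accept with probability at least $\frac23-o(1)$.

*Uniform samples.* The strings are now independent of the slopes. Condition on the strings and on the learner's random bits. The slopes then affect the answers only through leaf values, and the learner sees fewer than $2^{\lambda-1}$ of these.

The law of a prover's first slope under the output device is determined by that device and the strings, hence by the transcript. Lemma 9 gives $\mathbb E\bar P\le1/q$, where we set $\bar P=0$ for an invalid output. By Markov's inequality, we accept with probability at most $2/q=o(1)$.

The advantage therefore exceeds $\frac12$ for large $\lambda$. Finally, on this family $n=\mathrm{poly}(\lambda)$, so
$$n^{O(T^{1/2-\eta})}=\exp\big(O(\lambda^{1-2\eta}\log^2\lambda)\big).$$
For large $\lambda$, any fixed polynomial in this quantity and $\lambda$ is below $2^{\lambda^{1-\eta}}$. This proves the remaining assertions of Theorem 6. ∎
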